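\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Pee}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Ghyp}{G_{\mathrm{hyp}}}
\newcommand{\Gch}{G_{\mathrm{ch}}}
\newcommand{\Garc}{G_{\mathrm{arc}}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

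\title{Sharp thresholds for the equivalence of hyperbolic and\\
geometric inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the hyperbolic random graph of Krioukov et al.\ with two simpler models that are
routinely used in its place. In both, the vertices receive power-law weights and uniform
positions on a circle, and two vertices are joined if their distance is at most the product of
their weights. The distance is measured along the arc in one model and along the chord in the
other. All three models have $n$ vertices and degree exponent $2\alpha+1$, where
$\alpha>\frac12$.

We show that the total variation distance between the hyperbolic graph and the chord model
tends to zero if and only if $\alpha>\frac58$, and that it tends to one if $\alpha<\frac58$.
This differs from the threshold for the two graphs to agree when they are built on the same
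points, which is $\alpha=\frac34$. For the arc model the threshold for equivalence is
$\alpha=1$. We also determine the best constants with which the hyperbolic graph can be
sandwiched between two arc models. Their ratio tends to $\pi/2$ if $\alpha<1$ and to $1$ if
$\alpha>1$, which answers a question left open by Bringmann, Keusch and Lengler. As an
application, hyperbolic random graphs obey the zero-one law for monadic second-order logic
whenever $\alpha>\frac58$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper concerns the random graph on the hyperbolic plane introduced by Krioukov,
Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a~\cite{KPKVB}, which we call the \emph{KPKVB model}.
Its connection rule is awkward to compute with, and most work on the model begins by replacing
it with an approximation. We determine when this replacement leaves the distribution of the
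whole graph asymptotically unchanged, and when it can be detected from a single sample of the
graph without any knowledge of the coordinates.

\subsection{The models}

Fix $\alpha>\frac12$ and $\nu>0$, and put $R=2\log(n/\nu)$. The graph $G_n=G(n;\alpha,\nu)$ is
defined as follows.
\begin{itemize}
\item The vertices $1,\dots,n$ are placed at independent random points of the hyperbolic plane
with polar coordinates $(r,\theta)$. The angle $\theta$ is uniform, and $r$ is independent of
$\theta$ with density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$ on $[0,R]$.
\item Two vertices are joined when their hyperbolic distance is at most $R$. If
$\Delta\in[0,\pi]$ is the angle between them, this means that
\begin{equation}\label{eq:cosine}
\cosh r\cosh r'-\sinh r\sinh r'\cos\Delta\le\cosh R .
\end{equation}
\end{itemize}
Gugelmann, Panagiotou and Peter~\cite{GPP} proved that the degrees follow a power law with
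exponent $2\alpha+1$. Bode, Fountoulakis and M\"uller~\cite{BFM} showed that there is a giant
component for $\alpha<1$ and none for $\alpha>1$.

\subsubsection*{Two approximations}

Krioukov et al.~\cite{KPKVB} approximate the hyperbolic distance in two steps, first by
$r+r'+2\log\sin(\Delta/2)$ and then by $r+r'+2\log(\Delta/2)$. To describe the resulting graphs,
we write $N=e^{R/2}=n/\nu$ and give the point $(r,\theta)$ the \emph{position} and \emph{weight}
\begin{equation}\label{eq:coords}
x=N\theta/2,\qquad w=e^{(R-r)/2}.
\end{equation}
The positions lie on a circle $\Tor$ of circumference $\pi N$. We write $|x-x'|$ for the
distance along this circle and
\[
s(x,x')=N\sin(|x-x'|/N)
\]
for the length of the chord. The weights are very nearly Pareto distributed.

Now take $n$ independent points $(x,w)$, with $x$ uniform on $\Tor$ and, independently,
$\Pee(w>t)=t^{-2\alpha}$ for $t\ge1$. The two approximations lead to the following graphs.
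\begin{itemize}
\item In the \emph{chord model} $\Gch$, two points are joined if $s(x,x')\le ww'$.
\item In the \emph{arc model} $\Garc(\lambda)$, two points are joined if $|x-x'|\le\lambda ww'$.
The second approximation corresponds to $\lambda=1$.
\end{itemize}
The arc model is the zero-temperature $\mathbb S^1$ model of network
geometry~\cite{SKB,KPKVB}, which is often described as isomorphic to the hyperbolic model (see
for instance~\cite{GBS}). It is also the standard one-dimensional threshold \emph{geometric
inhomogeneous random graph} (GIRG) of Bringmann, Keusch and Lengler~\cite{BKL}. The chord model
is the same GIRG with the Euclidean metric on the circle.

\subsubsection*{Earlier comparisons}

In~\cite{BKL} it is shown that, under the map~\eqref{eq:coords}, the KPKVB graph is sandwiched
between two arc models with different constants $\lambda$. Results that are insensitive to these
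constants therefore carry over. Whether the two constants match, or approach each other as
$n\to\infty$, was left open. Bl\"asius, Friedrich, Katzmann, Meyer, Penschuck and
Weyand~\cite[Section~2.3 of the arXiv version]{BFKMPW} stated this question explicitly and
studied it by simulation.

Finer comparisons have been made for particular purposes. Fountoulakis and M\"uller~\cite{FM}
coupled the Poissonized KPKVB model with an arc model so that the two agree on all vertices of
weight at most $N^{1/4}$. Fountoulakis, van der Hoorn, M\"uller and Schepers~\cite{FHMS} showed
that the remaining vertices are incident with only $o(n)$ edges, and that the clustering
functions of the two graphs agree to first order. In the other direction, Baguley, Maus, Ruff
and Skretas~\cite{BMRS} found that the degeneracy behaves differently in hyperbolic random
graphs and in GIRGs when $\alpha<1$. So it was already known that the arc model is not a perfect
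substitute in that range. We are not aware of an earlier result showing that $G_n$ is close in
total variation to either model, or of one that separates $G_n$ from the chord model.

\subsubsection*{Notation}

We write $\dTV(G,G')$ for the total variation distance between the laws of two random graphs on
$\{1,\dots,n\}$. All our laws are invariant under relabelling, so it makes no difference whether
the graphs are taken to be labelled or unlabelled. An event holds \emph{a.a.s.}\ if its
probability tends to one as $n\to\infty$. The letters $c,C$ denote positive constants that
depend only on $\alpha,\nu$ and may change from line to line, and $C_m$ may also depend on $m$.
We assume throughout that $n$ is large, and we set $\xi=4\alpha\nu/(\pi(2\alpha-1))$.

\subsection{Main results}

\subsubsection{The chord model}

Our principal result identifies the exact range in which the first approximation is harmless.

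\begin{theorem}\label{thm:chord}
Let $\alpha>\frac12$ and $\nu>0$ be fixed. Then
\[
\dTV(G_n,\Gch)\to0\quad\text{if and only if}\quad\alpha>\tfrac58 .
\]
If $\alpha<\frac58$, then $\dTV(G_n,\Gch)\to1$.
\end{theorem}

Thus, when the degree exponent exceeds $9/4$, the two graphs can be coupled so that they are
a.a.s.\ identical, and every limit theorem in distribution for one of them holds for the other.
When the exponent is below $9/4$, an explicit test tells them apart.

\subsubsection{The arc model}

The second approximation is harmless only when the degrees have finite variance.

\begin{theorem}\label{thm:arc}
Let $\alpha>\frac12$ and $\nu>0$ be fixed.
\begin{enumerate}
\item If $\alpha>1$, then $\dTV(G_n,\Garc(1))\to0$.
\item If $\alpha=1$, then $\dTV(G_n,\Garc(1))$ is bounded away from both $0$ and $1$.
\item If $\alpha<1$, then $\dTV(G_n,\Garc(\lambda_n))\to1$ for every positive sequence
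$(\lambda_n)_n$.
\end{enumerate}
\end{theorem}

To state the answer to the question from~\cite{BKL,BFKMPW}, build the arc models on the points
of $G_n$ using~\eqref{eq:coords}, and set
\[
\lambda_-=\sup\{\lambda:\Garc(\lambda)\subseteq G_n\},\qquad
\lambda_+=\inf\{\lambda:G_n\subseteq\Garc(\lambda)\}.
\]

\begin{theorem}\label{thm:sandwich}
Let $\alpha>\frac12$ and $\nu>0$ be fixed. Then $\lambda_-\to1$ in probability. Moreover,
$\lambda_+\to\pi/2$ in probability if $\alpha<1$, and $\lambda_+\to1$ in probability if
$\alpha>1$. If $\alpha=1$, each of the events $\lambda_+\le1$ and $\lambda_+\ge3/2$ has
probability bounded away from zero.
\end{theorem}

\subsection{Additional observations and results}

\subsubsection{Why the threshold is $5/8$}

The obvious coupling does not suffice for Theorem~\ref{thm:chord}.

\begin{proposition}\label{prop:same}
The chord model built on the points of $G_n$ is a.a.s.\ equal to $G_n$ if and only if
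$\alpha>\frac34$.
\end{proposition}

The following heuristic explains the two thresholds. A vertex of weight $T$ has about $\xi T$
neighbours, most of them of bounded weight. Passing from the chord rule to the hyperbolic rule
removes a fraction of order $(T/N)^2$ of them. The largest weight is of order $n^{1/(2\alpha)}$,
so edges are removed once $T^3/N^2\gg1$, that is, for $\alpha<\frac34$. The loss should only be
noticeable once it exceeds the random fluctuations, which are of order $\sqrt T$. This requires
$T^3/N^2\gg\sqrt T$, that is, $\alpha<\frac58$.

Neither half of this heuristic is automatic. Both graphs are deterministic functions of the
points, so the usual Hellinger bounds for independent edges~\cite{Janson} do not apply directly.
Also, a vertex of smaller degree might simply have a smaller weight, so a test has to examine
what kind of neighbours are missing. Natural statistics for doing so, based on the degrees of
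the neighbours, are disturbed by other heavy vertices at order $T^{1/(2\alpha)}$, which is far
above $\sqrt T$.

\subsubsection{A zero-one law}

The chord model belongs to a class of graphs that does not depend on $n$, namely the
intersection graphs of horodiscs. This gives an application of Theorem~\ref{thm:chord}. Recall
that monadic second-order (MSO) sentences about graphs are built from adjacency and equality, and
may quantify over vertices and over sets of vertices.

\begin{corollary}\label{cor:logic}
Let $\alpha>\frac58$ and $\nu>0$. For every MSO sentence, the probability that $G_n$ satisfies
it tends to $0$ or to $1$. The limit does not depend on $\alpha$ or $\nu$.
\end{corollary}

By contrast, Haber, Mirabi and Shelah~\cite{HMS} showed that even the first-order convergence
law fails for random geometric graphs with a fixed radius on the $L^\infty$-torus of dimension at
least two.

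\subsubsection{Cases not covered}

At $\alpha=\frac58$ we prove that $\dTV(G_n,\Gch)$ is bounded away from zero, but we do not
decide whether it tends to one. We do not know whether the zero-one law extends to
$\alpha\le\frac58$. The variants of the KPKVB model with positive temperature or in higher
dimensions are not treated.

\subsection{Outline of the paper}

In Section~\ref{sec:prelim} we rewrite the hyperbolic connection rule exactly in terms of
positions and weights, and put all the graphs on one probability space.
Section~\ref{sec:same} compares the graphs on this space and proves Theorems~\ref{thm:arc}
and~\ref{thm:sandwich} and Proposition~\ref{prop:same}. These need only first and second
moments. The main work is the proof of Theorem~\ref{thm:chord}. We prove equivalence for
$\alpha>\frac58$ in Section~\ref{sec:equiv}, and construct the test for $\alpha\le\frac58$ in
Section~\ref{sec:test}. Corollary~\ref{cor:logic} is derived in Section~\ref{sec:logic}.

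\section{Preliminaries}\label{sec:prelim}

\subsection{The connection rule}

For $1\le w,w'<N$ define $\kappa=\kappa(w,w')>0$ by
\begin{equation}\label{eq:kappa}
\kappa^2=\frac{\bigl(1-\frac{w^2}{N^2w'^2}\bigr)\bigl(1-\frac{w'^2}{N^2w^2}\bigr)}
{\bigl(1-\frac{w^4}{N^4}\bigr)\bigl(1-\frac{w'^4}{N^4}\bigr)} .
\end{equation}
Let $b_{\mathrm{hyp}}(w,w')$ and $b_{\mathrm{ch}}(w,w')$ be the largest distances $|x-x'|$ at
which points of weights $w,w'$ are joined under the hyperbolic rule and the chord rule.

\begin{lemma}\label{lem:rule}
Condition~\eqref{eq:cosine} is equivalent to $s(x,x')\le\kappa ww'$. Moreover:
\begin{enumerate}
\item $1-\kappa\le(w^2/w'^2+w'^2/w^2)/N^2$.
\item If $ww'\ge N$, both rules join the points. If $ww'\le N$, then $\kappa\le1$. Hence every
pair joined by the hyperbolic rule is joined by the chord rule.
\item If $\Lambda=o(T)$ and $T\Lambda=o(N)$, then uniformly for $1\le w\le\Lambda$,
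\[
b_{\mathrm{ch}}(T,w)=Tw+(1+o(1))\frac{T^3w^3}{6N^2},\qquad
b_{\mathrm{ch}}(T,w)-b_{\mathrm{hyp}}(T,w)=(1+o(1))\frac{T^3}{2N^2w}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We can write~\eqref{eq:cosine} as $2\sinh r\sinh r'\sin^2(\Delta/2)\le\cosh R-\cosh(r-r')$.
Since $e^r=N^2/w^2$, we have $\sinh r=\frac{N^2}{2w^2}(1-w^4/N^4)$, while
\[
\cosh R-\cosh(r-r')=\frac{N^2}{2}\Bigl(1-\frac{w^2}{N^2w'^2}\Bigr)
\Bigl(1-\frac{w'^2}{N^2w^2}\Bigr).
\]
As $s(x,x')=N\sin(\Delta/2)$, the equivalence follows.

For the first item we may assume that $\kappa\le1$. Then $\kappa\ge\kappa^2$, and $\kappa^2$ is
at least the numerator in~\eqref{eq:kappa}. For the second, note that
$w^4/N^4\le w^2/(N^2w'^2)$ exactly when $ww'\le N$, and likewise with $w,w'$ interchanged. So
$\kappa\le1$ if $ww'\le N$ and $\kappa\ge1$ if $ww'\ge N$, and $s\le N$ always holds.

For the third item, the terms $T^4/N^4$, $w^4/N^4$ and $w^2/(N^2T^2)$ are all
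$o(T^2/(N^2w^2))$. Hence $1-\kappa(T,w)=(1+o(1))T^2/(2N^2w^2)$. Now expand
$b_{\mathrm{ch}}=N\arcsin(Tw/N)$ and $b_{\mathrm{hyp}}=N\arcsin(\kappa Tw/N)$, using $Tw/N\to0$.
\end{proof}

\subsection{A common probability space}\label{ssec:space}

In the KPKVB model the weight has density
$2\alpha w^{-2\alpha-1}(1-(w/N)^{4\alpha})(1-N^{-2\alpha})^{-2}$ on $[1,N]$. This law is within
$2N^{-2\alpha}$ of the Pareto law in total variation, and $nN^{-2\alpha}\to0$.

Let $W$ be the least power of two exceeding $n^{1/(2\alpha)}\log n$. Then $W=o(N)$ and
$nW^{-2\alpha}\to0$. It follows that, at a cost of $o(1)$ in total variation, we may take the
points of each model to be $n$ independent points whose positions are uniform and whose weights
are Pareto \emph{conditioned to be less than $W$}. We do so from now on. On these points we build
$\Gch$, $\Garc(\lambda)$ and the graph $\Ghyp$ given by the rule $s(x,x')\le\kappa ww'$. It is
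enough to prove all our results with $\Ghyp$ in place of $G_n$.

We write $\mu$ for $n$ times the law of one point, so that
\[
\mu(\mathrm dx,\mathrm dw)=\frac{\nu}{\pi}\cdot\frac{2\alpha w^{-2\alpha-1}}{1-W^{-2\alpha}}
\dd x\dd w\qquad\text{on }\Tor\times[1,W).
\]
By Lemma~\ref{lem:rule} we have $\kappa\ge1-2W^2/N^2=1-o(1)$ for all pairs of weights. Since
$s\le|x-x'|\le\frac\pi2s$, both the hyperbolic rule and the chord rule satisfy
\begin{equation}\label{eq:crude}
|x-x'|\le\tfrac12ww'\ \Longrightarrow\ (x,w)\sim(x',w')\ \Longrightarrow\ |x-x'|\le2ww' .
\end{equation}
Here and below, $\sim$ denotes adjacency under the rule being considered.

The next lemma is a standard fact about these models (compare~\cite{GPP,BKL}).

\begin{lemma}\label{lem:degree}
There is a sequence $\eta_n\to0$ such that a.a.s.\ every vertex $v$ of $\Ghyp$ and of $\Gch$
satisfies $|\deg(v)-\xi w_v|\le\eta_nw_v+\log^2n$. For fixed $\lambda$ the same holds in
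$\Garc(\lambda)$ with $\lambda\xi$ in place of $\xi$. It also holds with $\xi/12$ in place of
$\xi$ if we count neighbours in an independent Poisson process of intensity $\mu/12$.
\end{lemma}

\begin{proof}
For $b=b_{\mathrm{hyp}}$ or $b_{\mathrm{ch}}$ the ratio $b(w,w')/(ww')$ is at most $2$. For fixed
$w'$ it tends to $1$ uniformly in $w<W$. By dominated convergence, the set of points adjacent to
a point of weight $w$ has $\mu$-measure $(1+o(1))\xi w$, uniformly in $w<W$. The arc rule is
treated in the same way. Now apply the Chernoff bound and a union bound over the vertices.
\end{proof}

\subsection{Levels and thresholds}

The \emph{level} $t_v$ of a vertex $v$ is the power of two with $t_v\le w_v<2t_v$. We put
$S_v=\log(w_v/t_v)$, which lies in $I=[0,\log2)$. Given all positions and levels, the $S_v$ are
independent, and their density on $I$ lies between $c$ and $C$. For $u\ne v$ define
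\begin{equation}\label{eq:thresholds}
\sigma_{uv}=\log\frac{s(x_u,x_v)}{w_ut_v},\qquad
\eps_{uv}=16\Bigl(\frac{t_u}{t_vN}\Bigr)^2,\qquad
E_{uv}=[\sigma_{uv},\sigma_{uv}+\eps_{uv}].
\end{equation}
Note that $\eps_{uv}=o(1)$ uniformly, and that $\log(1/\eps_{uv})\le C\log n$.

\begin{lemma}\label{lem:thresholds}
\begin{enumerate}
\item The vertices $u,v$ are adjacent in $\Gch$ if and only if $S_v\ge\sigma_{uv}$. If
$t_u\ge t_v$ and $S_v\notin E_{uv}$, the same criterion holds in $\Ghyp$.
\item Conditionally on $x_v$, $w_v$ and $t_u$, the density of $\sigma_{uv}$ on $[-1,1]$ is at
most $Ct_ut_v/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The criterion for $\Gch$ restates the definition. By Lemma~\ref{lem:rule}, the two rules can only
disagree if $\sigma_{uv}\le S_v<\sigma_{uv}+\log(1/\kappa)$. In that case, if $t_u\ge t_v$, we
have $\log(1/\kappa)\le2(1-\kappa)\le\eps_{uv}$.

If we also condition on $x_u$, the density of $\sigma_{uv}$ is at most $C$, because this is true
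of $\log w_u$. It vanishes on $[-1,1]$ unless $s(x_u,x_v)\le2et_ut_v$. Finally,
$\Pee(s(x_u,x_v)\le z)\le z/N$ for every $z>0$.
\end{proof}

\subsection{Hellinger distance and the Campbell--Mecke formula}

For discrete laws $P,Q$ let $H^2(P,Q)=\sum_a(\sqrt{P(a)}-\sqrt{Q(a)})^2$. We use the standard
facts that $H$ is a metric, that $\dTV\le H$ and $H^2\le2\dTV$, and that $H^2$ between two
product laws is at most the sum of its values for the factors.

If $\Pcal$ is a Poisson process with finite intensity measure $\mu'$, and $g$ is a bounded
random function independent of $\Pcal$, then the Campbell--Mecke formula~\cite{LP} gives
\begin{equation}\label{eq:mecke}
\Ee\sum_{p\in\Pcal}g(p)=\int\Ee g\dd\mu',\qquad
\Var\sum_{p\in\Pcal}g(p)=\int\Ee g^2\dd\mu'+\iint\Cov(g(p),g(q))\dd\mu'(p)\dd\mu'(q).
\end{equation}

\section{Comparing the graphs on the same points}\label{sec:same}

\subsection{The chord model, proving Proposition~\ref{prop:same}}

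\begin{lemma}\label{lem:first}
Let $1\le V\le W$. The expected number of pairs with both weights at most $V$ on which $\Ghyp$
and $\Gch$ disagree is at most $Cn^{-1}V^{\max(3-2\alpha,0)}\log n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:thresholds}, a pair with levels $T\ge t$ is a disagreement with probability at
most $C(Tt/N)(T/(tN))^2$. The expected number of such pairs is at most
$n^2\cdot C(Tt)^{-2\alpha}$. Summing over powers of two $t\le T\le V$ gives the bound
$Cn^{-1}\sum_TT^{3-2\alpha}\sum_tt^{-1-2\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:same}]
If $\alpha>\frac34$, the bound in Lemma~\ref{lem:first} with $V=W$ tends to zero.

Let $\alpha\le\frac34$. With probability bounded away from zero, one of the first
$\lfloor n/2\rfloor$ vertices has weight $T\ge n^{1/(2\alpha)}$. Condition on these vertices, and
apply the third item of Lemma~\ref{lem:rule} with $\Lambda=2$. Each remaining vertex,
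independently and with probability at least $cT^3/N^3$, is adjacent to the heavy vertex in $\Gch$
but not in $\Ghyp$. As $nT^3/N^3\ge cn^{3/(2\alpha)-2}\ge c$, the graphs differ with probability
bounded away from zero.
\end{proof}

\subsection{The arc model, proving Theorems~\ref{thm:arc} and~\ref{thm:sandwich}}

We use the following observation twice. Fix $1\le a<a'$ and a small $\eta>0$, and let
$\alpha\le1$. Each of two antipodal arcs of length $\eta N$ contains a binomial number of
vertices with weight in $[a\sqrt N,a'\sqrt N]$, with mean $\Theta(n^{1-\alpha})$. So the event
\begin{equation}\label{eq:antipodal}
\text{two vertices with weights in $[a\sqrt N,a'\sqrt N]$ are at distance at least
$(\tfrac\pi2-\eta)N$}
\end{equation}
holds a.a.s.\ if $\alpha<1$, and with probability bounded away from zero if $\alpha=1$.

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
Given the weights of two vertices, put $z=ww'/N$. The probability that $\Gch$ and $\Garc(1)$
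disagree on this pair is $\frac2\pi(\arcsin z-z)$ for $z\le1$, and is always at most $Cz^3$. So
the expected number of disagreements is at most $Cn^{-1}(\Ee w^3)^2$.

If $\alpha>1$, then $\Ee w^3\le CW^{\max(3-2\alpha,0)}\log n$ and this bound tends to zero.
Together with Proposition~\ref{prop:same}, this proves the first item.

If $\alpha=1$, fix a small $\eta>0$ and condition on all weights being at most $\eta\sqrt n$.
This event has probability bounded away from zero, and the conditional expected number of
disagreements is at most $C\eta^2<\frac12$. Using Proposition~\ref{prop:same} again,
\begin{equation}\label{eq:alphaone}
\liminf_{n\to\infty}\Pee(\Ghyp=\Garc(1))>0\qquad\text{if }\alpha=1 .
\end{equation}

Next let $\alpha\le1$ and $0.99\le\lambda_n\le1.01$. Consider the property that the vertices of
degree at least $1.1\,\xi\sqrt N$ form a clique. The graph $\Ghyp$ has it a.a.s., since by
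Lemma~\ref{lem:degree} all these vertices have weight at least $\sqrt N$. In $\Garc(\lambda_n)$,
a.a.s.\ every vertex with weight in $[1.15\sqrt N,1.2\sqrt N]$ has degree at least
$1.1\,\xi\sqrt N$, by comparison with $\Garc(0.99)$. Two such vertices at distance at least
$1.5N$ are not adjacent, because $1.01\cdot1.2^2<1.5$. By~\eqref{eq:antipodal}, the property
fails a.a.s.\ if $\alpha<1$, and with probability bounded away from zero if $\alpha=1$. With
\eqref{eq:alphaone}, this proves the second item. It also proves the third when $\lambda_n\to1$.

By passing to subsequences, it remains to treat $\alpha<1$ and
$\lambda_n\to\lambda\in[0,\infty]\setminus\{1\}$. Fix $\lambda'$ strictly between $1$ and
$\lambda$. By Lemma~\ref{lem:degree} and Chebyshev's inequality, the number of vertices of degree
at least $\sqrt n$ is a.a.s.\ $(1+o(1))\xi^{2\alpha}n^{1-\alpha}$ in $\Ghyp$ and
$(1+o(1))(\lambda'\xi)^{2\alpha}n^{1-\alpha}$ in $\Garc(\lambda')$. This number is monotone in
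the constant of the arc model, so it separates $\Ghyp$ from $\Garc(\lambda_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
Call $|x-x'|/(ww')$ the \emph{ratio} of a pair. Then $\lambda_-$ is the least ratio of a non-edge
of $\Ghyp$, and $\lambda_+$ is the greatest ratio of an edge. A non-edge has ratio greater than
$\kappa\ge1-o(1)$. An edge has $s\le ww'$, so its ratio is at most $\pi/2$. If $z=ww'/N\le1$, its
ratio is at most $(\arcsin z)/z$.

For fixed $0<a<a'$, the number of pairs with weights in $[1,2]$ and ratio in $(a,a')$ has mean
$\Theta(n)$ and variance $O(n)$, so a.a.s.\ there is such a pair. It is a non-edge if $a>1$ and
an edge if $a'<1$. Hence $\lambda_-\to1$ in probability, and $\lambda_+\ge1-o(1)$ a.a.s. If
$\alpha>1$, then $z\le W^2/N\to0$ for all pairs, and so $\lambda_+\to1$.

Vertices with weights in $[\sqrt N,(1+\eta)\sqrt N]$ are pairwise adjacent. So
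\eqref{eq:antipodal} with $a=1$ and $a'=1+\eta$ implies that
$\lambda_+\ge(\frac\pi2-\eta)/(1+\eta)^2$. For $\alpha<1$ we let $\eta\to0$. For $\alpha=1$ we
take $\eta=0.01$, and we use~\eqref{eq:alphaone} for the event $\lambda_+\le1$.
\end{proof}

\section{Equivalence when $\alpha>5/8$}\label{sec:equiv}

In this section we prove the first half of Theorem~\ref{thm:chord}.

\begin{proposition}\label{prop:equiv}
If $\alpha>\frac58$, then $\dTV(\Ghyp,\Gch)\to0$.
\end{proposition}

By Proposition~\ref{prop:same} we may assume that $\alpha\le\frac34$.

\subsection{Proof overview}

We change the chord rule into the hyperbolic rule for one group of vertices at a time. The
vertices of a group have the same level and are too far apart to be adjacent. If we reveal
everything except their weights, then their neighbourhoods are independent, and each
neighbourhood records which of the thresholds $\sigma_{uv}$ lie below $S_v$. The change of rule
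moves the thresholds slightly. Moving a threshold by $\eps$ changes the neighbourhood with
probability of order $\eps$, but it typically costs only about $\eps^2$ in squared Hellinger
distance. This gain takes us from $\frac34$ down to $\frac58$.

\subsection{Moving thresholds}

For $\eps>0$ and $g\ge0$ write $\psi(\eps,g)=\min(\eps,\eps^2/g)$, with $\psi(\eps,0)=\eps$.

\begin{lemma}\label{lem:move}
Let $S$ have a density between $c$ and $C$ on $I$. Let $U$ be a finite set, and for $u\in U$ let
$E_u=[\sigma_u,\sigma_u+\eps_u]$ with $\eps_u>0$. Put $A(S)=\{u:S\ge\sigma_u\}$. Let
$A'(S)\subseteq U$ be a measurable function of $S$ that agrees with $A(S)$ about the membership
of $u$ whenever $S\notin E_u$. Then the laws of $A(S)$ and $A'(S)$ satisfy
\[
H^2(A(S),A'(S))\le C\sum_{u\in U_0}\psi(\eps_u,g_u).
\]
Here $U_0=\{u:E_u\cap I\ne\emptyset\}$, and $g_u$ is the distance from $E_u$ to the union of
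$\{0,\log2\}$ and the intervals $E_{u'}$ with $u'\in U_0\setminus\{u\}$.
\end{lemma}

\begin{proof}
Let $U_1=\{u\in U_0:g_u>\eps_u\}$. Let $A''$ agree with $A'$ on $U_1$ and with $A$ elsewhere.
Then $A''(S)=A'(S)$ unless $S\in E_u$ for some $u\in U_0\setminus U_1$. Hence
\[
H^2(A''(S),A'(S))\le C\sum_{u\in U_0\setminus U_1}\eps_u .
\]

The points $\sigma_u$ cut $I$ into intervals. The function $A$ is constant on each of them and
takes different values on different intervals. For $u\in U_1$, the two intervals that meet at
$\sigma_u$ both have length at least $g_u$, and $E_u$ lies in the right-hand one. If $S\in E_u$,
then $A''(S)$ is either $A(S)$ or $A(S)\setminus\{u\}$, and these are the values of $A$ on those
two intervals. So the law of $A''(S)$ arises from that of $A(S)$ by moving a mass of at most
$C\eps_u$ across $\sigma_u$, for each $u\in U_1$.

Suppose that the mass of one interval changes from $p$ to $p''$. We have
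$(\sqrt p-\sqrt{p''})^2\le(p-p'')^2/p$. This is at most $C\sum\eps_u^2/g_u$, where the sum is
over the at most two $u\in U_1$ for which $\sigma_u$ is an endpoint of the interval. Therefore
\[
H^2(A(S),A''(S))\le C\sum_{u\in U_1}\eps_u^2/g_u ,
\]
and the triangle inequality for $H$ completes the proof.
\end{proof}

We will apply this with the intervals $E_{uv}$ from~\eqref{eq:thresholds}. If $E_{uv}$ meets $I$,
then $|\sigma_{uv}|\le1$. Let $U_v=\{u\ne v:|\sigma_{uv}|\le1\}$. For any set $U$ of vertices
other than $v$, the sum in Lemma~\ref{lem:move} is at most
\[
Y_v=\sum_{u\in U_v}\Bigl(\sum_{a\in\{0,\log2\}}\psi\bigl(\eps_{uv},\dist(E_{uv},a)\bigr)
+\sum_{u'\in U_v\setminus\{u\}}\psi\bigl(\eps_{uv},\dist(E_{uv},E_{u'v})\bigr)\Bigr).
\]

\begin{lemma}\label{lem:Y}
For every level $t$ we have $\Ee[Y_v\mid t_v=t]\le Ct^{-2}N^{-4}W^{5-2\alpha}\log n$.
\end{lemma}

\begin{proof}
Condition on $x_v$ and $w_v$. The pairs $(t_u,\sigma_{uv})$ with $u\ne v$ are then independent.
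By Lemma~\ref{lem:thresholds},
\[
\Pee(t_u=T,\ \sigma_{uv}\in\mathrm da)\le CT^{-2\alpha}\,\frac{tT}{N}\dd a
\qquad\text{for }a\in[-1,1].
\]
Let $E'\subseteq[-1,2]$ be an interval of length $\eps'\ge0$. The set of $a$ with
$\dist([a,a+\eps],E')\le\eps$ has length $\eps'+3\eps$. Hence
\[
\int_{-1}^1\psi\bigl(\eps,\dist([a,a+\eps],E')\bigr)\dd a
\le\eps(\eps'+3\eps)+2\int_\eps^3\frac{\eps^2}{g}\dd g
\le\eps\eps'+C\eps^2\log n
\]
for each value $\eps$ that $\eps_{uv}$ can take. For $k=0,1,2$ define
\[
A_k=t\sum_TT^{1-2\alpha}\Bigl(\frac{T}{tN}\Bigr)^{2k},
\]
where the sum is over all levels $T<W$. In each term of $Y_v$ we integrate first over
$\sigma_{uv}$, and then sum over the levels and the vertices. This gives
\[
\Ee[Y_v\mid t_v=t]\le C\bigl(A_2\log n+A_1^2+A_0A_2\log n\bigr).
\]
Now $A_1^2\le A_0A_2$ by the Cauchy--Schwarz inequality. Also $A_0\le Ct$ because $2\alpha>1$,
and $A_2\le Ct^{-3}N^{-4}W^{5-2\alpha}$. The lemma follows.
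\end{proof}

\subsection{Proof of Proposition~\ref{prop:equiv}}

Let $\Fcal$ be the $\sigma$-field generated by all positions and levels. Say that two vertices of
the same level $t$ \emph{conflict} if $s(x_u,x_v)\le4t^2$. Vertices of the same level that do not
conflict are non-adjacent under both rules. The number of conflicts of a vertex of level $t$ is
dominated by a binomial variable with mean at most $4\nu t^2$. Put $K_t=\lceil t^2\log^2n\rceil$,
and let $\mathcal E\in\Fcal$ be the event that, for every $t$, each vertex of level $t$ has fewer
than $K_t$ conflicts. By the Chernoff bound, $\mathcal E$ holds a.a.s.

On $\mathcal E$, greedy colouring splits the vertices of level $t$ into $K_t$ conflict-free
groups, some possibly empty, in an $\Fcal$-measurable way. List all the groups as
$V_1,\dots,V_\ell$, in order of \emph{decreasing} level. Let $G^{(i)}$ be the graph that uses the
hyperbolic rule for pairs inside $V_1\cup\dots\cup V_i$ and the chord rule for all other pairs.
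Thus $G^{(0)}=\Gch$ and $G^{(\ell)}=\Ghyp$.

Fix $i$, and condition on $\Fcal$ and on the weights of all vertices outside $V_i$. The graphs
$G^{(i-1)}$ and $G^{(i)}$ agree outside $V_i$, where they are now determined, and neither has an
edge inside $V_i$. In each graph the neighbourhood of $v\in V_i$ is a function of $S_v$ alone,
and the $S_v$ are independent.

In $G^{(i-1)}$ this neighbourhood is $\{u\notin V_i:S_v\ge\sigma_{uv}\}$. In $G^{(i)}$ the rule
has changed only for vertices $u$ in earlier groups, and these have $t_u\ge t_v$. By
Lemma~\ref{lem:thresholds}, the hypothesis of Lemma~\ref{lem:move} is satisfied. So the
conditional laws of $G^{(i-1)}$ and $G^{(i)}$ are at total variation distance at most
$(C\sum_{v\in V_i}Y_v)^{1/2}$.

We now average over the conditioning and sum over $i$. The Cauchy--Schwarz inequality over the
$K_t$ groups of level $t$, followed by Jensen's inequality and Lemma~\ref{lem:Y}, gives
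\begin{align*}
\dTV(\Ghyp,\Gch)
&\le\Pee(\mathcal E^c)+\sum_t\Bigl(CK_t\,\Ee\sum_{v:\,t_v=t}Y_v\Bigr)^{1/2}\\
&\le o(1)+\sum_t\Bigl(Ct^2\log^2n\cdot nt^{-2\alpha}\cdot t^{-2}N^{-4}W^{5-2\alpha}
\log n\Bigr)^{1/2}\\
&\le o(1)+C\bigl(n^{-3}W^{5-2\alpha}\log^3n\bigr)^{1/2}.
\end{align*}
Since $n^{-3}W^{5-2\alpha}=n^{5/(2\alpha)-4+o(1)}$ and $\alpha>\frac58$, this tends to zero.\qed

\section{A test when $\alpha\le5/8$}\label{sec:test}

In this section we prove the second half of Theorem~\ref{thm:chord}. We assume throughout that
$\frac12<\alpha\le\frac58$.

\begin{proposition}\label{prop:test}
If $\alpha<\frac58$, then $\dTV(\Ghyp,\Gch)\to1$. If $\alpha=\frac58$, then
$\liminf_n\dTV(\Ghyp,\Gch)>0$.
\end{proposition}

\subsection{Proof overview}

By Lemma~\ref{lem:rule}, the neighbours that a heavy vertex $h$ loses under the hyperbolic rule
are biased towards small weights. We detect this bias by giving each neighbour of $h$ a
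\emph{score} that tends to decrease with its weight. A score based directly on the degree would
be too noisy, because one other heavy vertex changes the degrees of many neighbours of $h$ at
once. We therefore count each adjacent vertex with its own score, recursively. Heavy vertices
receive scores close to zero, and their influence dies out along the recursion.

To keep the steps of the recursion independent, we run it on randomly chosen disjoint classes of
vertices. Means are then computed, as for the clustering statistics in~\cite{FHMS}, by applying
the Campbell--Mecke formula and integrating over the weight of a single added point.

\subsection{Classes and scores}

Extend the $n$ points to an infinite independent sequence, and let $M$ be an independent Poisson
variable with mean $n/2$. Assign each of the first $M$ points independently to a class. Three
classes $\Hcal,\Qcal,\Pcal$ have probability $1/6$ each. For each binary string $\sigma$ of
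length $|\sigma|\ge2$ there is also a class $\Pcal_\sigma$, of probability $4^{-|\sigma|}$. These
probabilities sum to one.

The classes are independent Poisson processes. The first three have intensity $\mu/12$, and
$\Pcal_\sigma$ has intensity $4^{-|\sigma|}\mu/2$. A.a.s.\ $M\le n$, in which case all the classes
consist of vertices of the graph. Our test will use only the graph and the class labels. As the
labels are independent of the points, the difference between its acceptance probabilities in the
two models is at most $\dTV(\Ghyp,\Gch)+o(1)$.

Fix one of the two rules, a \emph{depth} $d\ge2$ and a \emph{cutoff} $\Lambda\in[2,\infty]$. For
a point $p=(x,w)$ and a string $\sigma$ with $1\le|\sigma|\le d$, define the score
\begin{equation}\label{eq:score}
\varphi_\sigma(p)=\ind{w\le\Lambda}\cdot
\begin{cases}
1&\text{if }|\sigma|=d,\\
\exp\bigl(-D_{\sigma0}(p)-D_{\sigma1}(p)\bigr)&\text{if }|\sigma|<d,
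\end{cases}
\qquad\text{where}\quad
D_\tau(p)=\sum_{q\in\Pcal_\tau,\ q\sim p}\varphi_\tau(q).
\end{equation}
The function $\varphi_\sigma$ depends only on the classes whose strings properly extend $\sigma$.
In particular, $\varphi_\tau$ is independent of $\Pcal_\tau$, and $D_{\sigma0}$ and $D_{\sigma1}$
depend on disjoint families of classes. The law of $\varphi_\sigma(p)$ depends on $\sigma$ only
through $|\sigma|$, and does not depend on $x$. When $\Lambda=\infty$, the scores of a vertex can
be computed from the graph and the labels.

We first show that heavy points have small scores.

\begin{lemma}\label{lem:tail}
For every $m\ge1$, every depth $d$ and cutoff $\Lambda$, and every $\tau$ with
$2\le|\tau|\le d$,
\[
\Ee\,e^{-D_\tau(p)}\le C_m\bigl(4^{-|\tau|}w\bigr)^{-m}.
\]
\end{lemma}

\begin{proof}
Put $y=4^{-|\tau|}w$. We may assume that $y$ is large. Let $X$ be the number of points
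$q\in\Pcal_\tau$ that have weight at most $2$ and lie within distance $w/2$ of $x$. Then $X$ is
Poisson with mean between $cy$ and $Cy$, and all these points are adjacent to $p$
by~\eqref{eq:crude}.

Each such $q$ has $\varphi_\tau(q)\ge e^{-k(q)}$, where $k(q)$ is its number of neighbours in
$\Pcal_{\tau0}\cup\Pcal_{\tau1}$. Given $\Pcal_\tau$, the variable $k(q)$ is Poisson with mean at
most $C$. So the probability that $k(q)>\frac12\log y$ for one of these points is at most
$Cy\cdot(C/\log y)^{(\log y)/2}\le C_my^{-m}$. If this does not happen, then
$D_\tau(p)\ge Xy^{-1/2}$. Finally,
$\Ee\exp(-Xy^{-1/2})=\exp(-(1-e^{-y^{-1/2}})\Ee X)\le\exp(-cy^{1/2})$.
\end{proof}

The next lemma is the key estimate. It shows that the scores hardly depend on the depth or the
cutoff, once these are large. We write $\Lambda_j=16^j$.

\begin{lemma}\label{lem:stable}
Let $j\ge2$. Let $\varphi$ and $\varphi'$ be two systems of scores for the same rule, both with
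depth at least $j$ and cutoff at least $\Lambda_j$. Then for every $m\ge1$ and
$\sigma\in\{0,1\}$,
\[
\int_1^W\Ee|\varphi_\sigma(p)-\varphi'_\sigma(p)|\,w^{-2\alpha}\dd w\le C_m2^{-mj}.
\]
\end{lemma}

\begin{proof}
For $1\le i\le j$, let $a_i$ denote this integral for a string $\sigma$ of length $i$. Clearly
$a_j\le C$. Let $i<j$.

If $w>\Lambda_j$, Lemma~\ref{lem:tail} shows that $\Ee\varphi_\sigma(p)$ and
$\Ee\varphi'_\sigma(p)$ are at most $C_m4^{-mj}$. If $w\le\Lambda_j$, then
\[
|\varphi_\sigma(p)-\varphi'_\sigma(p)|\le
|D_{\sigma0}(p)-D'_{\sigma0}(p)|\,e^{-D_{\sigma1}(p)}
+e^{-D'_{\sigma0}(p)}\,|D_{\sigma1}(p)-D'_{\sigma1}(p)| .
\]
In each of the two products the factors are independent. This is the reason for using two
branches in~\eqref{eq:score}. Put $y=4^{-i}w$. By Lemma~\ref{lem:tail}, each exponential factor
has mean at most $C\min(1,y^{-2})$. By~\eqref{eq:mecke} and~\eqref{eq:crude}, for $|\tau|=i+1$,
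\[
\Ee|D_\tau(p)-D'_\tau(p)|\le
C4^{-i}\int_1^Www'\,\Ee|\varphi_\tau(q)-\varphi'_\tau(q)|\,w'^{-2\alpha-1}\dd w'=Cya_{i+1},
\]
where $q$ is a point of weight $w'$. Since $\frac12<\alpha<1$, we have
\[
\int_1^Wy\min(1,y^{-2})\,w^{-2\alpha}\dd w\le
4^{-i(2\alpha-1)}\int_0^\infty y^{1-2\alpha}\min(1,y^{-2})\dd y\le C4^{-i(2\alpha-1)}.
\]
Altogether,
\[
a_i\le C4^{-i(2\alpha-1)}a_{i+1}+C_m4^{-mj}.
\]
The products $\pi_i=\prod_{l=1}^{i-1}C4^{-l(2\alpha-1)}=C^{i-1}2^{-(2\alpha-1)i(i-1)}$ decay
faster than any geometric sequence. Iterating the recursion, we obtain
$a_1\le C\pi_j+C_m4^{-mj}\sum_i\pi_i\le C_m2^{-mj}$.
\end{proof}

\subsection{The statistics and their variance}

Let $h$ be a point of $\Hcal$ with the largest number of neighbours in $\Qcal$, with ties broken
by label. Let $T$ be its weight, and let $\widehat T$ be $12/\xi$ times this number of
neighbours. By Lemma~\ref{lem:degree}, both $T$ and $\widehat T$ are a.a.s.\ $1+o(1)$ times the
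largest weight in $\Hcal$. So under either rule $\widehat T/T\to1$ in probability, and for every
fixed $a>0$,
\begin{equation}\label{eq:pa}
\Pee\bigl(\widehat T\ge an^{1/(2\alpha)}\bigr)\to\rho(a):=1-\exp(-a^{-2\alpha}/12).
\end{equation}
Note that $h$, $T$ and $\widehat T$ are determined by $\Hcal$ and $\Qcal$.

Let $J$ be the largest integer with $\Lambda_J\le n^\delta$, where
$\delta=\frac12(1-\frac1{2\alpha})\le\frac1{10}$. Then $W\Lambda_J=o(N)$. Given a system of
scores, put
\[
F_1=\varphi_0,\qquad F_2=\varphi_0\varphi_1,\qquad
X_k=\sum_{p\in\Pcal,\ p\sim h}F_k(p)\quad(k=1,2).
\]
The relation $p\sim h$ always refers to the rule of the graph that we observe. We use two
versions of these sums.
\begin{itemize}
\item $X_k^{\mathrm{obs}}$ uses the scores of the observed graph, with depth $J$ and no cutoff.
It can be computed from the graph and the labels.
\item $X_k^{(j)}$, for $2\le j\le J$, uses the scores for the \emph{chord} rule, with depth $j$
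and cutoff $\Lambda_j$.
\end{itemize}

\begin{lemma}\label{lem:obs}
Under either rule, a.a.s.\ $|X_k^{\mathrm{obs}}-X_k^{(J)}|\le1$ for $k=1,2$.
\end{lemma}

\begin{proof}
First introduce the cutoff $\Lambda_J$ into $X_k^{\mathrm{obs}}$, keeping the observed rule. By
\eqref{eq:mecke}, \eqref{eq:crude} and Lemma~\ref{lem:stable}, the expected absolute change is at
most $C_mW2^{-mJ}$. This tends to zero if $m$ is a large enough constant. The resulting scores
involve only pairs of points with weights at most $\Lambda_J\le n^{1/10}$. By
Lemma~\ref{lem:first}, the two rules a.a.s.\ agree on all these pairs.
\end{proof}

\begin{lemma}\label{lem:var}
Under either rule, $\Var\bigl(X_k^{(J)}\mid\Hcal,\Qcal\bigr)\le CT$ for $k=1,2$.
\end{lemma}

\begin{proof}
We condition on $\Hcal,\Qcal$ throughout. Write
$X_k^{(J)}=\sum_{j=2}^J(X_k^{(j)}-X_k^{(j-1)})$, with $X_k^{(1)}=0$. The $j$-th term has the form
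$\sum_{p\in\Pcal,\,p\sim h}g(p)$, where $g$ is independent of $\Pcal,\Hcal,\Qcal$ and $|g|\le1$.
By Lemma~\ref{lem:stable} (or trivially, if $j=2$),
\[
\int_1^W\Ee|g(p)|\,w^{-2\alpha}\dd w\le C2^{-10j}.
\]

Because of the cutoff, each step of the recursion~\eqref{eq:score} moves a distance of at most
$2\Lambda_j^2$. So $g(p)$ depends only on points within distance $L=2j\Lambda_j^2$ of $x$, and
$\Cov(g(p),g(q))=0$ if the positions of $p$ and $q$ are more than $2L$ apart. In all other cases
this covariance is at most $\frac12(\Ee|g(p)|+\Ee|g(q)|)$. The points with position in a given
arc of length $4L$ have $\mu$-measure at most $CL$. By~\eqref{eq:mecke} and~\eqref{eq:crude}, the
variance of the $j$-th term is therefore at most
\[
CL\int_{p\sim h}\Ee|g(p)|\dd\mu(p)\le CLT2^{-10j}\le CTj4^{-j}.
\]
Summing the standard deviations over $j$ proves the lemma.
\end{proof}

\subsection{The means}

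Let $f(w)=\Ee\varphi_0(p)$ for the chord rule with depth $J$ and cutoff $\Lambda_J$. Since
$\varphi_0$ and $\varphi_1$ are independent, $\Ee F_k(p)=f(w)^k$. The function $f$ is
non-increasing, because the neighbourhood of $p$ grows with $w$. Jensen's inequality and
Lemma~\ref{lem:tail} give
\begin{equation}\label{eq:f}
e^{-Cw}\le f(w)\le Cw^{-4}\qquad\text{for }1\le w\le\Lambda_J .
\end{equation}
Define a measure $\omega$ on $[1,\Lambda_J]$ and its moments by
\[
\omega(\mathrm dw)=\frac{\nu}{6\pi}\cdot\frac{2\alpha w^{-2\alpha-1}}{1-W^{-2\alpha}}\,f(w)\dd w,
\qquad m_k(l)=\int w^lf(w)^{k-1}\,\omega(\mathrm dw).
\]
By~\eqref{eq:f}, the numbers $m_k(l)$ with $k\in\{1,2\}$ and $l\in\{-1,1,3\}$ lie between $c$ and
$C$. They depend only on $n,\alpha,\nu$. Put
\[
B=\tfrac16\bigl(m_2(1)m_1(3)-m_1(1)m_2(3)\bigr),\qquad
\Gamma=m_1(1)m_2(-1)-m_2(1)m_1(-1),
\]
and $Z=m_2(1)X_1^{(J)}-m_1(1)X_2^{(J)}$. Let $\chi=1$ if the observed graph is $\Ghyp$, and
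$\chi=0$ if it is $\Gch$.

\begin{lemma}\label{lem:mean}
We have $|B|\le C$ and $c\le\Gamma\le C$. Uniformly for $n^{1/(2\alpha)}/\log n\le T<W$,
\[
\Ee[Z\mid\Hcal,\Qcal]=\frac{T^3}{N^2}\Bigl(B+\frac{\chi\Gamma}{2}+o(1)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $b$ be $b_{\mathrm{hyp}}$ or $b_{\mathrm{ch}}$, according to the observed rule. The points of
weight $w$ that are adjacent to $h$ form an arc of length $2b(T,w)$. By~\eqref{eq:mecke} and the
third item of Lemma~\ref{lem:rule},
\begin{align*}
\Ee\bigl[X_k^{(J)}\mid\Hcal,\Qcal\bigr]
&=\int b(T,w)f(w)^{k-1}\,\omega(\mathrm dw)\\
&=Tm_k(1)+\frac{T^3}{N^2}\Bigl(\frac{m_k(3)}6-\frac{\chi\,m_k(-1)}2+o(1)\Bigr).
\end{align*}
The terms linear in $T$ cancel in $Z$, and this gives the stated formula. The upper bounds on
$|B|$ and $\Gamma$ are clear.

For the lower bound on $\Gamma$ we symmetrize:
\[
\Gamma=\frac12\iint\Bigl(\frac{w}{w'}-\frac{w'}{w}\Bigr)\bigl(f(w')-f(w)\bigr)\,
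\omega(\mathrm dw)\,\omega(\mathrm dw').
\]
The integrand is non-negative, since $f$ is non-increasing. By~\eqref{eq:f} there is a constant
$w_0\ge4$, not depending on $n$, such that $f(w')-f(w)\ge c$ whenever $w'\le2$ and $w\ge w_0$. By
\eqref{eq:f} again, both $[1,2]$ and $[w_0,2w_0]$ have $\omega$-measure at least $c$. Hence
$\Gamma\ge c$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:test} and Theorem~\ref{thm:chord}}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Fix $a>0$. The test accepts if
\[
\widehat T\ge an^{1/(2\alpha)}\qquad\text{and}\qquad
m_2(1)X_1^{\mathrm{obs}}-m_1(1)X_2^{\mathrm{obs}}>
\Bigl(B+\frac\Gamma4\Bigr)\frac{\widehat T^3}{N^2}.
\]
Choose $\eta_n\to0$ slowly enough that $|\widehat T/T-1|\le\eta_n$ a.a.s.\ under both rules.
Condition on $\Hcal,\Qcal$, and suppose that this inequality and the first condition of the test
both hold. By~\eqref{eq:pa}, this has probability $\rho(a)+o(1)$.

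By Lemma~\ref{lem:mean}, the mean of $Z$ then differs from the right-hand side of the second
condition by at least $cT^3/N^2$. It lies above it if $\chi=1$ and below it if $\chi=0$. Note that
$T^3/N^2\to\infty$. By Lemma~\ref{lem:var} and Chebyshev's inequality, the probability that $Z$
deviates from its mean by more than half of this gap is at most
\[
\frac{CT}{(T^3/N^2)^2}=\frac{CN^4}{T^5}\le Ca^{-5}n^{4-5/(2\alpha)}=:\beta_n .
\]
By Lemma~\ref{lem:obs}, the left-hand side of the second condition is a.a.s.\ within $C$ of $Z$.

So the test accepts $\Ghyp$ with probability at least $\rho(a)(1-\beta_n)-o(1)$, and accepts
$\Gch$ with probability at most $\rho(a)\beta_n+o(1)$. It follows that
\[
\dTV(\Ghyp,\Gch)\ge\rho(a)(1-2\beta_n)-o(1).
\]
If $\alpha<\frac58$, then $\beta_n\to0$ for every $a$, and $\rho(a)\to1$ as $a\to0$. If
$\alpha=\frac58$, then $\beta_n=Ca^{-5}$, and we choose $a$ so large that $\beta_n\le\frac14$.
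\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chord}]
Combine Propositions~\ref{prop:equiv} and~\ref{prop:test} with the reduction in
Section~\ref{ssec:space}.
\end{proof}

\section{The zero-one law: proof of Corollary~\ref{cor:logic}}\label{sec:logic}

Let $\Ccal$ be the class of finite graphs whose vertices can be assigned non-zero vectors
$z_v\in\R^2$ so that distinct $u,v$ are adjacent exactly when $|\det(z_u,z_v)|\le1$. This class
is closed under taking induced subgraphs. It contains $\Gch$, as we see by taking
\[
z_v=\frac{\sqrt N}{w_v}\bigl(\cos(x_v/N),\ \sin(x_v/N)\bigr).
\]

\begin{lemma}\label{lem:copies}
For every connected $F\in\Ccal$ and every integer $a$, a.a.s.\ $\Gch$ has at least $a$ components
isomorphic to $F$.
\end{lemma}

\begin{proof}
Take vectors representing $F$. After shrinking them slightly, no determinant equals $\pm1$. After
a small perturbation and changes of sign, they are distinct and have positive first coordinates.
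Write $z_v=(1/w_v,x_v/w_v)$. Then $u,v$ are adjacent exactly when $|x_u-x_v|\le w_uw_v$, and
equality never occurs. (This says that the horodiscs in the upper half-plane with base points
$x_u,x_v$ and Euclidean diameters $w_u^2,w_v^2$ intersect.) Replacing each $(x_v,w_v)$ by
$(L^2x_v,Lw_v)$ for a large constant $L$, we may assume that all $w_v>1$.

It follows that there are small disjoint boxes around the points $(x_v,w_v)$ such that, for large
$n$, any choice of one point in each box induces a copy of $F$ under the chord rule. Fix $k$, and
place $k$ translates of this family of boxes at equal distances around $\Tor$. Let $\mathcal R_i$
consist of the boxes of the $i$-th translate and all points adjacent to some point in them. The
measure $\mu(\mathcal R_i)$ is bounded by a constant depending only on the boxes, $\alpha$ and
$\nu$. Since all weights are less than $W=o(N)$, the sets $\mathcal R_i$ are disjoint for large
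$n$.

Let $\mathcal A_i$ be the event that each box of the $i$-th translate contains exactly one vertex
and that $\mathcal R_i$ contains no other vertex. This event yields a component isomorphic to
$F$. The vertices in $\bigcup_i\mathcal R_i$ are within $o(1)$ in total variation of a Poisson
process with intensity $\mu$. For that process the events $\mathcal A_i$ are independent, and
their probabilities are at least some $q>0$ that does not depend on $k$ or $n$. So the
probability of at least $a$ such components is at least $\Pee(\mathrm{Bin}(k,q)\ge a)-o(1)$. Now
let $k\to\infty$.
\end{proof}

Write $G\equiv_dG'$ if $G$ and $G'$ satisfy the same MSO sentences of quantifier depth at most
$d$. Write $aG$ for the disjoint union of $a$ copies of $G$. We use three standard facts, for
which see~\cite[Section~2.1]{HMNT} and~\cite{Compton}.
\begin{enumerate}
\item The relation $\equiv_d$ has finitely many equivalence classes.
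\item If $G_1\equiv_dG_1'$ and $G_2\equiv_dG_2'$, then the disjoint unions satisfy
$G_1\cup G_2\equiv_dG_1'\cup G_2'$.
\item There is an $a=a(d)$ such that $a'G\equiv_daG$ for every graph $G$ and every $a'\ge a$.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:logic}]
Fix $d$. Choose connected graphs $F_1,\dots,F_l\in\Ccal$, one from each $\equiv_d$-class that
contains a connected member of $\Ccal$. Every component of $\Gch$ is equivalent to one of them,
and by Lemma~\ref{lem:copies} a.a.s.\ each $F_i$ occurs at least $a(d)$ times as a component.
Hence a.a.s.
\[
\Gch\equiv_da(d)F_1\cup\dots\cup a(d)F_l .
\]
The graph on the right does not depend on $n$, $\alpha$ or $\nu$. By Theorem~\ref{thm:chord}, the
same equivalence holds a.a.s.\ for $G_n$ when $\alpha>\frac58$.
\end{proof}

\end{document}
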